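\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\SCR}{SCR}
\DeclareMathOperator{\STAB}{STAB}
\DeclareMathOperator{\FRAC}{FRAC}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\conv}{conv}
\def\Nset{\mathbb N}
\def\Zset{\mathbb Z}
\def\Rset{\mathbb R}
\def\Fset{\mathbb F}
\def\Acal{\mathcal A}
\def\Bcal{\mathcal B}
\def\Vcal{\mathcal V}

\begin{document}

\title[Small Chv\'atal rank]{The small Chv\'atal rank of the stable set problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The small Chv\'atal rank of a system of linear inequalities is the number of rounds of taking Hilbert bases that are needed to produce the facet normals of its integer hull. Bogart, Raymond and Thomas found that two rounds give many known facets of stable set polytopes, and left open whether a bounded number of rounds gives all of them. It is shown that the largest number of rounds needed for a graph on $n$ vertices is $(1/2+o(1))n$. For the lower bound, we construct stable set polytopes with facet coefficients as large as $n^{(1/2-o(1))n}$, where the exponent is best possible. It is also shown that a class of graphs has bounded small Chv\'atal rank if and only if its facet coefficients are polynomially bounded.
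\end{abstract}

\maketitle

\section*{Introduction}

This paper is concerned with the facet normals of the integer hull of a polyhedron $Q_b=\{x\in\Rset^n \mid Ax\le b\}$. The Chv\'atal--Gomory procedure reaches the integer hull in finitely many rounds, but many of these rounds may be spent on improving right-hand sides only. Bogart, Raymond and Thomas \cite{BRT} introduced a variant which works with the normal vectors alone. It starts with the rows of $A$, and in each round it adds the Hilbert bases of all simplicial cones spanned by the vectors found so far. The number of rounds needed to describe the integer hull is called the small Chv\'atal rank. It is shown in \cite{BRT} that this number is at most the Chv\'atal rank, and that it can be $n/2-o(n)$ for a polytope in the unit cube.

A main example in \cite{BRT} is the stable set problem. Let $A_n$ be the matrix with rows $e_i+e_j$ and $-e_i$. The fractional stable set polytope of a graph $G$ on $n$ vertices is one of the polyhedra $Q_b$ of this matrix, and its integer hull is the stable set polytope $\STAB(G)$. Bogart, Raymond and Thomas showed that the normals of many known facets of $\STAB(G)$, including complicated ones for claw-free graphs, appear within two rounds. They left open whether two rounds always suffice, or at least whether the number of rounds is bounded independently of $n$. From above, the theorem of Eisenbrand and Schulz \cite{ES} on the Chv\'atal rank in the unit cube gives the bound $O(n^2\log n)$.

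A negative answer to these questions can already be obtained from Chv\'atal's substitution of graphs \cite{Ch}, which leads to a lower bound of order $n/\log n$ (see Example \ref{Pent}). Our main result is the exact asymptotic behavior. Both the largest small Chv\'atal rank of a graph on $n$ vertices and the small Chv\'atal rank of the matrix $A_n$ are equal to
$$\left(\tfrac12+o(1)\right)n,$$
see Theorem \ref{Main}. For the lower bound we show that a facet of a stable set polytope can have coefficients of size $n^{(1/2-o(1))n}$ (Theorem \ref{Large}). This matches the bound which Hadamard's inequality gives for arbitrary $0/1$-polytopes. As in the treatment of the unit cube in \cite{BRT}, we use the ill-conditioned matrices of Alon and Vu \cite{AV}. The new point is to encode a chain of such matrices in a graph with only $o(n)$ auxiliary vertices.

For the upper bound we show that, for the vectors in question, almost every round can multiply the size by $n^{1-o(1)}$. The method also determines the small Chv\'atal rank of an individual graph up to a constant factor and an additive constant: it is the logarithm to the base $n$ of the largest facet coefficient (Theorem \ref{Each}). Hence a class of graphs has bounded small Chv\'atal rank exactly when its facet coefficients are polynomially bounded. This applies, for instance, to all quasi-line graphs (Corollary \ref{Quasi}).

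There are two sections. In Section \ref{A} we recall the definitions, construct the graphs with large facet coefficients, and deduce the lower bound. In Section \ref{B} we give two ways to obtain a vector from shorter ones (Proposition \ref{Slow} and Lemma \ref{Fast}), and combine them to prove Theorems \ref{Main} and \ref{Each}.

\section{Facets with large coefficients}\label{A}

We write $\Nset$ for the set of non-negative integers, $e_1,\dots,e_n$ for the unit vectors of $\Rset^n$, and $e_S=\sum_{i\in S}e_i$. The maximum norm is denoted by $\|\cdot\|$, and $\log$ without a subscript has base $2$. An integer vector is {\it primitive} if the greatest common divisor of its coordinates is $1$. The {\it Hilbert basis} of a pointed rational cone is the set of its non-zero lattice points which are not sums of two non-zero lattice points of the cone.

\vskip0.3cm
\noindent{\bf Iterated basis normalization} \cite{BRT}. Let $A$ be an integer matrix with $n$ columns, of rank $n$, and with primitive rows. Let $\Acal^{(0)}$ be the set of its rows. For $k\ge 0$, let $\Acal^{(k+1)}$ be the union of the Hilbert bases of all cones spanned by $n$ linearly independent vectors of $\Acal^{(k)}$.

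\begin{defn}[\cite{BRT}]
Let $b$ be an integer vector. The {\it small Chv\'atal rank} of the system $Ax\le b$ is the least $k$ such that $\conv(Q_b\cap\Zset^n)$ can be defined by inequalities $h\cdot x\le\beta_h$ with $h\in\Acal^{(k)}$ and $\beta_h\in\Zset$. Its maximum over all $b$ is denoted by $\SCR(A)$.
\end{defn}

These numbers are finite by \cite{BRT}. From now on $A=A_n$ is the matrix with rows $e_i+e_j$ ($1\le i<j\le n$) and $-e_i$ ($1\le i\le n$). The {\it level} of a primitive vector $h$ is
$$\lev(h)=\min\{k \mid h\in\Acal^{(k)}\}\in\Nset\cup\{\infty\}.$$

Let $G$ be a graph on $\{1,\dots,n\}$ without isolated vertices. Its fractional stable set polytope $\FRAC(G)$ is defined by
\begin{equation}\label{EFrac}
x_i\ge0,\qquad x_i+x_j\le\begin{cases}1&\text{if $ij$ is an edge},\\ 2&\text{otherwise}.\end{cases}
\end{equation}
The integer hull of $\FRAC(G)$ is the $n$-dimensional polytope
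$$\STAB(G)=\conv\{e_S \mid S\ \text{is a stable set of}\ G\}.$$
We denote by $\SCR(G)$ the small Chv\'atal rank of (\ref{EFrac}). By a {\it facet normal} we always mean the primitive outer normal, and we set
$$c(G)=\max\{\|c\| \mid c\ \text{is a facet normal of}\ \STAB(G)\}.$$

The following properties are essentially contained in \cite{BRT}. We include the short proofs.

\begin{lem}\label{Basic}
\begin{itemize}
\item[(i)] All vectors of $\Acal^{(k)}$ are primitive. The Hilbert basis of a cone spanned by any linearly independent subset of $\Acal^{(k)}$ lies in $\Acal^{(k+1)}$. In particular, $\Acal^{(k)}\subseteq\Acal^{(k+1)}$.
\item[(ii)] $\|h\|\le n^k$ for all $h\in\Acal^{(k)}$.
\item[(iii)] $\SCR(G)$ is the largest level of a facet normal of $\STAB(G)$. In particular, $\SCR(G)\ge\log_n c(G)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Elements of a Hilbert basis are primitive, and the Hilbert basis of a face is contained in that of the cone. Since $\Acal^{(k)}$ spans $\Rset^n$, every independent subset of it extends to an independent subset with $n$ elements.

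(ii) An element of the Hilbert basis of the cone spanned by $v_1,\dots,v_n\in\Zset^n$ has the form $\sum\lambda_iv_i$ with $0\le\lambda_i\le1$. Now use induction on $k$.

(iii) A system defining a full-dimensional polytope contains a positive multiple of each facet inequality, and these inequalities suffice. So the first claim follows from (i), and the second one from (ii).
\end{proof}

The questions left open in \cite{BRT} can now be stated as follows.

\vskip0.3cm
\noindent{\bf Problem.} Is $\SCR(G)\le2$ for all graphs $G$? If not, are $\SCR(G)$ and $\SCR(A_n)$ bounded independently of $n$?
\vskip0.3cm

For a non-empty face $F$ of $\STAB(G)$, let $W(F)$ be the space of all $w\in\Rset^n$ such that $w\cdot x$ is constant on $F$. We regard $w$ as a weight function on the vertices of $G$. The affine hull of $F$ is the intersection of the hyperplanes of the facets containing $F$ (see \cite[Chapter 8]{Sch}). Hence:

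\begin{lem}\label{Span}
The space $W(F)$ is spanned by the normals of the facets containing $F$. In particular, $F$ is a facet if $\dim W(F)=1$.
\end{lem}

Our first example is an instance of the substitution of graphs studied by Chv\'atal \cite{Ch}.

\begin{exm}\label{Pent}
Let $G_0$ be a single vertex of weight $1$. To get $G_{k+1}$, replace one vertex of a pentagon by $G_k$, join all vertices of $G_k$ to the two neighbors of that vertex, and give weight $2^k$ to the other four vertices of the pentagon. Then $G_k$ has $4k+1$ vertices, and the maximum weight of a stable set is $2^k$. Let $c_k$ be the weight vector and $F_k$ the face on which it is maximized.

We claim that $W(F_k)=\Rset c_k$. This is clear for $k=0$. Let $w\in W(F_{k+1})$. A stable set of maximum weight in $G_k$, together with a fixed new vertex not adjacent to $G_k$, has maximum weight in $G_{k+1}$. So $w$ restricts to a multiple $\lambda c_k$ on $G_k$. The five non-adjacent pairs of a pentagon form an odd cycle. Therefore their weights can be equal only if all four new vertices have weight $\lambda2^k$, that is, $w=\lambda c_{k+1}$.

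Thus $c_k$ is a facet normal, and $c(G_k)\ge2^{k-1}$ for $k\geq 1$. By Lemma \ref{Basic}(iii),
$$\SCR(G_k)\ge\frac{k-1}{\log(4k+1)}.$$
For instance, $\SCR(G_{13})\ge3$, because $2^{12}>53^2$.
\end{exm}

To get a bound which is linear in $n$, we need much larger coefficients. We will force the weights to satisfy a chain of linear systems with the same matrix. The vertices that select a row of the matrix are shared by all systems in the chain, so that there are few of them.

\vskip0.3cm
\noindent{\bf Construction.} Let $M$ be an invertible $m\times m$ matrix with entries $0$ and $1$, and assume that the entry $R=(M^{-1})_{11}$ satisfies $|R|>1$. Let $k\ge2$ and $n\ge(k+2)(m+3)$. The vertex set of the graph $G=G(M,k,n)$ is the disjoint union of
\begin{align*}
X&=\{x_{t,j} \mid 0\le t\le k,\ 0\le j\le m\},\\
Y&=\{y_0,y_1,\dots,y_m,y_*\}\cup Y',\\
Z&=\{z_0,\dots,z_k,\ z'_1,\dots,z'_k\}.
\end{align*}
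Without $Y'$ there are $(k+2)m+3k+4\le n$ vertices, and $Y'$ is a set of further vertices which brings the total to $n$. To every $v\in Y\cup Z$ we attach a subset $X(v)$ of $X$. For $1\le i\le m$, let $X(y_i)$ consist of all $x_{t,j}$ with $j\geq 1$ and $M_{ij}=1$, together with all $x_{t,0}$ if $i=1$. Further, let
\begin{gather*}
X(y_*)=X,\qquad X(y)=\emptyset\ \text{ for } y\in\{y_0\}\cup Y',\\
X(z_t)=\{x_{t,0},\dots,x_{t,m}\},\qquad X(z'_t)=\{x_{t-1,1},\,x_{t,0}\}.
\end{gather*}
The pairs $(y_i,z_t)$ with $0\le i\le m$, $0\le t\le k$, and the pairs $(y_0,z'_t)$, $(y_*,z'_t)$ with $1\le t\le k$ are called {\it admissible}. The edges of $G$ are the following:
\begin{itemize}
\item all pairs inside $Y$ and all pairs inside $Z$;
\item all pairs $(y,z)\in Y\times Z$ which are not admissible;
\item all pairs $(v,x)$ with $v\in Y\cup Z$ and $x\in X\setminus X(v)$.
\end{itemize}
This graph has no isolated vertices. Each admissible pair gives a stable set
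$$S(y,z)=\{y,z\}\cup\big(X(y)\cap X(z)\big).$$

\begin{lem}\label{Face}
The vectors $e_{S(y,z)}$, where $(y,z)$ is admissible, are exactly the vertices of a face $F$ of $\STAB(G)$.
\end{lem}

\begin{proof}
For an admissible pair, the number $\sigma(y)=|X(y)\cap X(z)|$ depends only on $y$. Indeed, it is $0$ for $y_0$ and $2$ for $y_*$. For $y_i$ with $i\geq 1$ it is the $i$-th row sum of $M$, increased by one if $i=1$. Put $\sigma(y)=0$ for $y\in Y'$, and let $N=|X|+1$.

Give weight $1$ to the vertices of $X$, weight $N-\sigma(y)$ to $y\in Y$, and weight $N$ to the vertices of $Z$. A stable set which misses $Y$ or $Z$ has weight at most $N+|X|<2N$. Any other stable set is contained in some $S(y,z)$, and this set has weight $2N$. Since all weights are positive, the sets $S(y,z)$ are exactly the stable sets of maximum weight.
\end{proof}

\begin{lem}\label{Chain}
For $G=G(M,k,n)$ we have $c(G)\ge\frac12|R|^{k-1}$.
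\end{lem}

\begin{proof}
Let $F$ be the face of Lemma \ref{Face}. For $w\in W(F)$ write
$$a_t=w(x_{t,0}),\qquad w_t=(w(x_{t,1}),\dots,w(x_{t,m}))^T.$$
Comparing the weights of $S(y_i,z_t)$ and $S(y_0,z_t)$ for $i=1,\dots,m$, we get
$$Mw_t+a_te_1=g\qquad(0\le t\le k),$$
where the vector $g$ has coordinates $w(y_0)-w(y_i)$ and does not depend on $t$. Hence $w(x_{t,1})=(M^{-1}g)_1-Ra_t$. Comparing $S(y_*,z'_t)$ with $S(y_0,z'_t)$, we get
$$w(x_{t-1,1})+a_t=w(y_0)-w(y_*)\qquad(1\le t\le k).$$
So $a_t-Ra_{t-1}$ does not depend on $t$. This implies
\begin{equation}\label{EChain}
a_k-a_{k-1}=R^{k-1}(a_1-a_0)\quad\text{for all } w\in W(F).
\end{equation}

Now consider the weight function which vanishes on $Y\cup Z$ and has $a_t=R^t$ and $w_t=-R^tM^{-1}e_1$. Every set $S(y,z)$ has weight $0$. So this function belongs to $W(F)$, and it has $a_1\ne a_0$. By Lemma \ref{Span}, some facet normal $c\in W(F)$ also has $a_1\ne a_0$. Since $c$ is an integer vector, (\ref{EChain}) gives $2\|c\|\ge|R|^{k-1}$.
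\end{proof}

We apply this lemma to the following matrices.

\begin{lem}[Alon and Vu \cite{AV}]\label{AlonVu}
The largest absolute value of an entry of the inverse of an invertible $m\times m$ matrix with entries $0$ and $1$ is $m^{(1/2+o(1))m}$ as $m\to\infty$.
\end{lem}

\begin{thm}\label{Large}
For every large $n$ there is a graph $G$ on $n$ vertices such that
$$c(G)\ge n^{(1/2-o(1))n}\qquad\text{and}\qquad\SCR(G)\ge\left(\tfrac12-o(1)\right)n.$$
\end{thm}

\begin{proof}
Let $k=\lfloor\log n\rfloor$ and $m=\lfloor n/(k+2)\rfloor-3$. Take an extremal matrix $M$ in Lemma \ref{AlonVu}. After permuting its rows and columns we may assume that $|R|=m^{(1/2+o(1))m}$. We have $(k-1)m=(1-o(1))n$ and $\log m=(1-o(1))\log n$. So the first inequality holds for $G=G(M,k,n)$ by Lemma \ref{Chain}. The second one follows from Lemma \ref{Basic}(iii).
\end{proof}

\noindent{\it Remark.} By Lemma \ref{Cub}(i) below, $c(G)\le n^{n/2}$ for every graph. Note also that the inequalities for the non-edges in (\ref{EFrac}) are redundant. Deleting them can only make the sets $\Acal^{(k)}$ smaller, so Theorem \ref{Large} holds for the shorter system as well.

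\section{Small Chv\'atal rank of the stable set problem}\label{B}

In this section we bound the level of a vector from above by expressing it through shorter vectors. Eisenbrand and Schulz \cite{ES} bound the Chv\'atal rank by repeatedly halving a normal vector. Here we have to divide by almost $n$ in a single round.

We call a list of integer vectors {\it unimodular} if it is part of a basis of $\Zset^n$. Equivalently, its maximal minors have no common prime divisor, that is, the vectors are linearly independent modulo every prime.

\begin{lem}\label{Crit}
Let $q,r\ge2$, and let $h,v_1,\dots,v_r\in\Zset^n$ satisfy
$$v_1+\cdots+v_r=qh.$$
Assume that $h,v_1,\dots,v_{r-1}$ is unimodular. Then all $v_i$ are primitive, and
$$\lev(h)\le1+\max_i\lev(v_i).$$
\end{lem}

\begin{proof}
The vectors $h,v_1,\dots,v_{r-1}$ form a basis of the lattice $\Lambda$ of all integer points in their span. In this basis each $v_i$ has a coordinate $\pm1$, so it is primitive. Moreover, $v_1,\dots,v_r$ are linearly independent and have the same span. By Lemma \ref{Basic}(i) it suffices to show that $h$ is in the Hilbert basis of the cone $C$ which they span.

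Let $u=\sum\lambda_iv_i$ be a non-zero lattice point of $C$. Since $u\in\Lambda$, all $\lambda_i$ are congruent modulo $\Zset$ to the same multiple of $1/q$. If also $h-u\in C$, then $0\le\lambda_i\le1/q$ for all $i$. Hence all $\lambda_i$ are equal to $1/q$, and $u=h$.
\end{proof}

The next lemma uses odd cycles in the same way as they are used for the first two rounds in \cite{BRT}.

\begin{lem}\label{Cycle}
\begin{itemize}
\item[(i)] Let $r\ge3$ be odd and $u,v_1,\dots,v_r\in\Zset^n$ with $v_1+\cdots+v_r=2u$. Assume that on the first $r$ coordinates $v_i$ agrees with $e_i+e_{i+1}$, where indices are taken modulo $r$. Then $u$ and all $v_i$ are primitive, and $\lev(u)\le1+\max_i\lev(v_i)$.
\item[(ii)] $\lev(e_S)\le2$ whenever $|S|\ge2$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The quotient of $\Zset^r$ by $e_1+e_2,\dots,e_{r-1}+e_r$ is identified with $\Zset$ by the alternating sum of the coordinates. Since $r$ is odd, $(1,\dots,1)$ is mapped to $1$. So the restrictions of $u,v_1,\dots,v_{r-1}$ to the first $r$ coordinates form a basis of $\Zset^r$, and Lemma \ref{Crit} applies.

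(ii) The level is $0$ if $|S|=2$. By (i), it is at most $1$ if $|S|$ is odd. If $|S|\ge4$ is even, apply Lemma \ref{Crit} to $\sum_{i\in S}e_{S\setminus\{i\}}=(|S|-1)e_S$.
\end{proof}

The following result treats all non-negative vectors of moderate size, at the price of two rounds for each division.

\begin{prop}\label{Slow}
Let $n$ be sufficiently large. If $h\in\Nset^n$ is primitive and $\|h\|\le2^{n/4}$, then
$$\lev(h)\le3\log_n\|h\|+7.$$
\end{prop}

\begin{proof}
Let $\rho=\lfloor(n-3)/24\rfloor$ and $r=8\rho+1$. Then $n\ge3r$. For large $n$ we also have $r-1\ge n/4$ and $\rho\ge n^{2/3}$. Call a vector of $\Nset^n$ {\it sparse} if it is primitive and has at least $r$ zero coordinates.

\vskip0.2cm
\noindent{\it Step 1: If $h$ is sparse and $\|h\|\le\rho^k$ with $k\ge1$, then $\lev(h)\le2k+2$.}

By symmetry we may assume that $h_1=\cdots=h_r=0$. Let $u=2h+e_1+\cdots+e_r$. The list $h,-e_1,\dots,-e_r$ is unimodular, and $(-e_1)+\cdots+(-e_r)+u=2h$. By Lemma \ref{Crit}, $\lev(h)\le1+\lev(u)$.

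We now write $2u=v_1+\cdots+v_r$ with $v_i\in\Nset^n$. On the first $r$ coordinates let $v_i$ be as in Lemma \ref{Cycle}(i). Divide the other coordinates into two sets $I$ and $I'$, each of size at least $r$. For $j\in I$, distribute $2u_j=4h_j$ as evenly as possible among the $j$-th coordinates of $v_1,\dots,v_{4\rho}$, and put $0$ in the other vectors. For $j\in I'$, do the same with $v_{4\rho+1},\dots,v_{8\rho}$. By Lemma \ref{Cycle}(i), all $v_i$ are primitive and
$$\lev(h)\le2+\max_i\lev(v_i).$$
Each $v_i$ vanishes on $I$ or on $I'$, so it is sparse. Moreover $\|v_i\|\le\lceil\|h\|/\rho\rceil\le\rho^{k-1}$. If $k=1$, then $v_i$ is a $0/1$-vector with at least two ones, and $\lev(v_i)\le2$ by Lemma \ref{Cycle}(ii). If $k>1$, then $\lev(v_i)\le2k$ by induction.

\vskip0.2cm
\noindent{\it Step 2: If $h$ is as in the proposition and is not sparse, then there are sparse vectors $v,v'$ of norm at most $2\|h\|$ with $\lev(h)\le1+\max\{\lev(v),\lev(v')\}$.}

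Start with a non-zero coordinate of $h$, and keep adding coordinates which lower the greatest common divisor of the chosen ones. Each addition at least halves it. Since $\|h\|\le2^{r-1}$, there is a set $I$ of $r$ coordinates on which $h$ is primitive. As $h$ is not sparse, $h_j\ge1$ for some $j\notin I$. Choose a set $I'$ of $r$ coordinates disjoint from $I\cup\{j\}$.

Let $v$ be equal to $2h$ on $I'$, to $1$ at $j$, and to $0$ elsewhere. Put $v'=2h-v\in\Nset^n$. Modulo any prime, $h$ is non-zero on $I$, while $v$ is a non-zero vector which vanishes on $I$. So $h,v$ is unimodular, and Lemma \ref{Crit} applies. The vectors $v$ and $v'$ are sparse, because they vanish on $I$ and $I'$, respectively.

\vskip0.2cm
Together, the two steps give
$$\lev(h)\le2\left\lceil\log_\rho(2\|h\|)\right\rceil+3\le2\log_\rho\|h\|+7\le3\log_n\|h\|+7.\qedhere$$
\end{proof}

When many coordinates are large, one round is enough for a division.

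\vskip0.3cm
\noindent{\bf Notation.} In the rest of the paper we set
$$s=\left\lfloor\frac n{(\log n)^2}\right\rfloor,\qquad t=\left\lfloor\frac s4\right\rfloor,\qquad T=2^{\lceil(\log n)^4\rceil}.$$

\begin{lem}\label{Fast}
Let $n$ be sufficiently large. Let $h\in\Nset^n$ be primitive with $\|h\|\le n^n$. Assume that $h_j\ge tT$ for all $j$ in a set $L$ of $s$ coordinates. Then there are primitive vectors $v_1,\dots,v_t\in\Nset^n$ such that
$$\left\|v_i-\tfrac2th\right\|\le T\ \text{ for all } i,\qquad\text{and}\qquad\lev(h)\le1+\max_i\lev(v_i).$$
\end{lem}

\begin{proof}
Let $w_0=0$, $w_t=2h$, and
$$w_i=\left\lfloor\tfrac{2i}th\right\rfloor+\varepsilon_i\qquad(1\le i\le t-1).$$
Here the floor is taken coordinatewise, and $\varepsilon_i$ is a vector with entries in $\{0,\dots,T-1\}$ which vanishes outside $L$. Put $v_i=w_i-w_{i-1}$. Then $v_1+\cdots+v_t=2h$. All coordinates of $w_i-\frac{2i}th$ lie in $(-1,T-1]$, whence $\|v_i-\frac2th\|\le T$. This shows that $v_i$ is non-negative on $L$. It is non-negative outside $L$ because the floor is monotone.

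The lists $h,v_1,\dots,v_{t-1}$ and $h,w_1,\dots,w_{t-1}$ generate the same lattice. By Lemma \ref{Crit}, it remains to choose the $\varepsilon_i$ so that the second list is unimodular. Let $1\le i\le t-1$, and assume that $h,w_1,\dots,w_{i-1}$ is already unimodular. We choose the entries of $\varepsilon_i$ on $L$ independently and uniformly at random.

The maximal minors of $h,w_1,\dots,w_i$ do not change if each $w_l$ is replaced by $w_l-\frac{2l}th$. So their absolute values are at most
$$(i+1)!\,n^nT^i\le D:=n^{2n}T^t.$$
Hence, if this list is not unimodular, it is dependent modulo some prime $p\le D$. (If all minors vanish, take $p=2$.)

Fix a prime $p$. The list is dependent modulo $p$ exactly when $w_i$ lies in the $i$-dimensional subspace of $\Fset_p^n$ spanned by the preceding vectors. The residues of $\varepsilon_i$ for which this happens, if there are any, form an affine subspace of $\Fset_p^L$ of dimension at most $i$. On this subspace, some $i$ coordinates determine the other $s-i\ge3t$ coordinates. A random entry lies in a given residue class with probability at most $1/p+1/T$. This is at most $3/(2p)$ if $p\le T/2$, and at most $3/T$ otherwise. Therefore the probability that $h,w_1,\dots,w_i$ is not unimodular is at most
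$$\sum_{p\ge2}\left(\frac3{2p}\right)^{3t}+D\left(\frac3T\right)^{3t}.$$
The sum tends to $0$ as $n\to\infty$. The logarithm of the last term is at most $2n\log n+5t-2t(\log n)^4$, which tends to $-\infty$. So for large $n$ a suitable $\varepsilon_i$ exists.
\end{proof}

To apply this lemma, we need to know that a large facet normal has many large coordinates. Call a primitive vector $c\in\Zset^n$ {\it cubical} if it spans the kernel of an $(n-1)\times n$ matrix with entries $0,\pm1$. Taking differences of vertices as rows, we see that the facet normals of a full-dimensional $0/1$-polytope are cubical. Part (i) of the next lemma is classical.

\begin{lem}\label{Cub}
Let $c$ be cubical, and let $L$ be a set of $s\geq 1$ coordinates. Then
\begin{itemize}
\item[(i)] $\|c\|\le n^{n/2}$;
\item[(ii)] $\|c\|\le n^2s^{s/2}\max\big(\{1\}\cup\{|c_j| \mid j\notin L\}\big)$.
\end{itemize}
\end{lem}

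\begin{proof}
Let $B$ be a matrix as in the definition. By Hadamard's inequality, its minors of order $l$ have absolute value at most $l^{l/2}$.

(i) By Cramer's rule, the signed maximal minors of $B$ form a non-zero integer multiple of $c$.

(ii) Let $B_L$ consist of the columns of $B$ indexed by $L$. If $c$ vanishes outside $L$, then its restriction spans the kernel of $B_L$, and $\|c\|\le s^{s/2}$ as in (i). Otherwise $B_L$ has zero kernel, so it has an invertible $s\times s$ submatrix $B'$. The entries of $(B')^{-1}$ have absolute value at most $s^{s/2}$. Since $Bc=0$, the restriction $c_L$ satisfies $\|B'c_L\|\le n\max_{j\notin L}|c_j|$. Hence $\|c_L\|\le s\cdot s^{s/2}\cdot n\max_{j\notin L}|c_j|$, and the claim follows.
\end{proof}

\begin{prop}\label{Level}
Uniformly for all cubical vectors $c\in\Nset^n$, as $n\to\infty$,
$$\lev(c)\le\left(1+O\Big(\frac{\log\log n}{\log n}\Big)\right)\log_n\|c\|+O\Big(\frac n{(\log n)^2}\Big).$$
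\end{prop}

\begin{proof}
Let $L$ be the set of positions of $s$ largest coordinates of $c$, and let $\mu=\min_{j\in L}c_j$. Put $\theta=2/t\le1/2$. Let $k\ge0$ be the least integer with $\theta^k\mu<(t+2)T$. If $k\ge1$, then $\theta^k\mu\ge\theta(t+2)T\ge1$. So in any case
\begin{equation}\label{EK}
k\le\frac{\log\|c\|}{\log(t/2)}.
\end{equation}
For $0\le l\le k$, let $\Vcal_l$ be the set of primitive vectors $v\in\Nset^n$ with $\|v-\theta^lc\|\le2T$. Clearly $c\in\Vcal_0$.

Let $l<k$ and $h\in\Vcal_l$. For $j\in L$ we have $h_j\ge\theta^l\mu-2T\ge tT$. By Lemma \ref{Cub}(i), $\|h\|\le n^{n/2}+2T\le n^n$. Thus Lemma \ref{Fast} applies to $h$. The vectors $v_i$ which it gives satisfy
$$\|v_i-\theta^{l+1}c\|\le T+2\theta T\le2T,$$
so they belong to $\Vcal_{l+1}$. By induction,
\begin{equation}\label{EV}
\lev(c)\le k+\max\{\lev(v) \mid v\in\Vcal_k\}.
\end{equation}

For $v\in\Vcal_k$, Lemma \ref{Cub}(ii) and the choice of $k$ give
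$$\|v\|\le\theta^k\|c\|+2T\le n^2s^{s/2}(t+2)T+2T.$$
Hence $\log\|v\|=O(n/\log n)$. So Proposition \ref{Slow} applies for large $n$, and it yields $\lev(v)=O(n/(\log n)^2)$. Since $\log(t/2)=\log n-O(\log\log n)$, the claim follows from (\ref{EK}) and (\ref{EV}).
\end{proof}

The number $\SCR(A_n)$ involves all right-hand sides, and not only those which come from graphs. They are handled by an exchange argument which is familiar from discrete convex analysis (compare \cite{TT}).

\begin{lem}\label{Hull}
For every integer vector $b$, the integer hull $P$ of $\{x \mid A_nx\le b\}$ is defined by inequalities whose normals are vectors $-e_i$ or cubical vectors in $\Nset^n$.
\end{lem}

\begin{proof}
The unit vectors are cubical, so the case $P=\emptyset$ is clear. Let $P\ne\emptyset$. After an integer translation, the system reads $x\ge0$, $x_i+x_j\le b_{ij}$. Then $P$ is a polytope. If $z$ is a lattice point of $P$ and $z_i>0$, then $z-e_i\in P$. Hence $P$ is full-dimensional in the coordinate subspace $\Rset^U$, where $U=\{i \mid e_i\in P\}$. This subspace is defined by inequalities with normals $\pm e_i$.

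Let $F$ be a facet of $P$ in $\Rset^U$, and let $c$ be its normal, extended by zeros outside $U$. If $c_i<0$, then every lattice point $z\in F$ has $z_i=0$, since otherwise $z-e_i$ violates the facet inequality. In this case $c=-e_i$. So we may assume that $c\in\Nset^n$, and we have to show that $c$ is cubical.

Let $x\in F$. Among all representations $x=\sum\lambda_zz$ as a convex combination of lattice points of $P$, choose one which minimizes $\sum\lambda_z\,(z\cdot z)$. Suppose that two points $z,z'$ with positive coefficients have $\delta:=\|z'-z\|\ge2$. Let $d_i$ be the sign of $z'_i-z_i$ if $|z'_i-z_i|=\delta$, and let $d_i=0$ otherwise. If $d_i+d_j>0$, then
$$d_i+d_j\le(z'_i-z_i)+(z'_j-z_j).$$
Moreover, $z+d$ lies coordinatewise between $z$ and $z'$. Hence $z+d\in P$, and by symmetry $z'-d\in P$. Replacing the pair $z,z'$ by $z+d,z'-d$ preserves the sum and lowers the sum of the squared Euclidean lengths by $2(\delta-1)\,(d\cdot d)>0$. This contradicts the choice of the representation.

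So $x\in\conv(S)$ for a set $S$ of lattice points of $F$ whose pairwise differences have entries $0,\pm1$. There are finitely many such sets, and their convex hulls cover $F$. Hence one of them has affine dimension $|U|-1$. Take $|U|-1$ independent differences of its points, and the vectors $e_i$ with $i\notin U$. These are the rows of a matrix whose kernel is spanned by $c$.
\end{proof}

All ingredients for the main result are now in place.

\begin{thm}\label{Main}
Let $G$ run over the graphs on $n$ vertices without isolated vertices. Then, as $n\to\infty$,
$$\left(\tfrac12-o(1)\right)n\ \le\ \max_G\SCR(G)\ \le\ \SCR(A_n)\ \le\ \frac n2+O\Big(\frac{n\log\log n}{\log n}\Big).$$
\end{thm}

\begin{proof}
The first inequality is Theorem \ref{Large}, and the second one holds by definition. By Lemma \ref{Hull}, $\SCR(A_n)$ is at most the largest level of a cubical vector $c\in\Nset^n$. By Lemma \ref{Cub}(i), $\log_n\|c\|\le n/2$. So the third inequality follows from Proposition \ref{Level}.
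\end{proof}

The same estimates show that large coefficients are the only reason for a large small Chv\'atal rank.

\begin{thm}\label{Each}
Let $n$ be sufficiently large, and let $G$ be a graph on $n$ vertices without isolated vertices. Then
$$\log_nc(G)\le\SCR(G)\le3\log_nc(G)+7.$$
Consequently, $\SCR(G)$ is bounded on a class of such graphs if and only if $c(G)$ is bounded on this class by a polynomial in the number of vertices.
\end{thm}

\begin{proof}
By Lemma \ref{Basic}(iii), it suffices to show that $\lev(c)\le3\log_n\|c\|+7$ for every facet normal $c$. By Lemma \ref{Hull} we may assume that $c$ is a cubical vector in $\Nset^n$. If $\|c\|\le2^{n/4}$, we use Proposition \ref{Slow}. Otherwise $\log_n\|c\|>n/(4\log n)$, and Proposition \ref{Level} gives $\lev(c)\le(1+o(1))\log_n\|c\|$. The last statement follows, because only finitely many graphs are excluded by the condition on $n$.
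\end{proof}

Recall that a graph is {\it quasi-line} if the neighborhood of every vertex is a union of two cliques. Eisenbrand, Oriolo, Stauffer and Ventura \cite{EOSV} proved that the stable set polytope of such a graph is defined by non-negativity, clique and clique family inequalities. In each of these inequalities, the coefficients of the variables take at most two non-zero values.

\begin{cor}\label{Quasi}
Let $G$ be as in Theorem \ref{Each}. If the coordinates of each facet normal of $\STAB(G)$ take at most $q$ non-zero values, then $\SCR(G)\le3q+4$. In particular, $\SCR(G)\le10$ if $G$ is quasi-line.
\end{cor}

\begin{proof}
Let $c$ be a facet normal with non-zero values $\gamma_1,\dots,\gamma_l$, where $l\le q$. Let $B$ be a matrix with entries $0,\pm1$ whose kernel is spanned by $c$. Let $B'$ be the matrix whose $i$-th column is the sum of the columns $j$ of $B$ with $c_j=\gamma_i$. Its kernel is spanned by the primitive vector $(\gamma_1,\dots,\gamma_l)$. In each row of $B'$, the sum of the absolute values is at most $n$. So the minors of order $l-1$ have absolute value at most $n^{l-1}$, and Cramer's rule gives $\|c\|\le n^{q-1}$. Now apply Theorem \ref{Each}.
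\end{proof}

\noindent{\it Remark.} In contrast to the lower bounds, the upper bounds of this section use all rows of $A_n$, through Lemma \ref{Cycle}(ii). We do not know whether they remain true when the inequalities for the non-edges are deleted from (\ref{EFrac}).

\end{document}
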